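\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\io{\int_{\Omega}}
\def\RN{\mathbb{R}^{N}}
\def\sob{W^{1,p}_{0}(\Omega)}

\begin{document}

\title[A short proof of a comparison principle]{A short proof of the comparison principle for elliptic equations with mixed singular nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the comparison principle of Durastanti and Oliva for positive finite energy solutions of
\[
\begin{cases}
-\Delta_p u= F(x,u) & \text{in }\Omega, \\
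u = 0  & \text{on }\partial\Omega,
\end{cases}
\]
where $F\ge0$ and $F(x,s)s^{1-p}$ is strictly decreasing in $s$. The solutions may be unbounded and $F$ may be singular at $s=0$. The truncated quotients that usually serve as test functions are replaced by maxima of finitely many linear combinations with constant coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S1}

This note concerns Dirichlet problems such as
\begin{equation}
\label{model}
\begin{cases}
\displaystyle -\Delta_p u= \frac{f}{u^\gamma} + g u^q & \text{in }\Omega, \\
u > 0  & \text{in }\Omega, \\
u = 0  & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\RN$ is open, $\Delta_p u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ with $p>1$, the coefficients $f,g$ are nonnegative, $\gamma\ge0$ and $0\le q\le p-1$. Durastanti and Oliva \cite[Theorem 2.2]{do} proved a comparison principle in $\sob$ for every nonnegative right hand side $F(x,u)$ such that
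\begin{equation}
\label{mono}
s\mapsto F(x,s)s^{1-p}\ \text{ is strictly decreasing on $(0,\infty)$ for a.e. }x\in\Omega.
\end{equation}
Their result requires no growth condition on $F$, no bound on the solutions and no regularity of $\partial\Omega$.

\medskip

We first recall the earlier work, beginning with non-singular equations. Uniqueness under \eqref{mono} is due to Brezis and Oswald \cite{bo} for $p=2$ and to D\'iaz and Sa\'a \cite{ds} for $p>1$. Given two solutions $v_1,v_2$, the method amounts to testing with
\begin{equation}
\label{quot}
\frac{v_1^p-v_2^p}{v_1^{p-1}}\qquad\text{and}\qquad\frac{v_1^p-v_2^p}{v_2^{p-1}}.
\end{equation}
The gradient terms then have a sign by Picone's inequality \cite{ah}, which is equivalent to the hidden convexity of the $p$-Dirichlet integral \cite{bf}. The difficulty is that the functions \eqref{quot} need not belong to $\sob$. Among recent treatments, \cite[Lemma A.2]{gs} works in $C^1(\overline\Omega)$. In \cite{mos} the domain may be rough, but $F$ is bounded for bounded $s$, and the solutions are first shown to be bounded. The variational proof in \cite{bpz} needs no regularity assumption and deals with a pure power.

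\medskip

For singular $F$ and unbounded solutions, the proof in \cite{do} replaces $v_i$ by $v_i+\varepsilon$ in \eqref{quot} and truncates the positive part of the numerator at a height $k$. A further truncation and a weak compactness argument show that the new functions are admissible. Their gradients contain error terms, and the two parameters are removed in turn by means of the theorems of Lebesgue, Vitali, Fatou and Beppo Levi. The recent anisotropic extension \cite[Section 3]{eov} follows the same scheme. Another possible route is to quote an integral form of Picone's inequality, such as that of Abdellaoui and Peral \cite{ap}. This moves the difficulty into the proof of that inequality, where one again reduces to a bounded numerator, keeps the denominator away from zero, checks that the quotient is a Sobolev function, differentiates it and removes the approximations; see also \cite[Appendix B]{bt}.

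\medskip

Our aim is to prove the full result of \cite[Theorem 2.2]{do} without regularizing or differentiating any quotient. We start from the formula
\begin{equation}
\label{sup}
\frac{w^p}{u^{p-1}}=\max_{t\ge0}\ \big(p\,t^{p-1}w-(p-1)\,t^p u\big),\qquad u>0,\ w\ge0.
\end{equation}
For a \emph{constant} $t$ the expression in brackets is linear in $(u,w)$. So it lies in $\sob$ whenever $u$ and $w$ do, and the required bound on its gradient is just Young's inequality. Both properties pass to finite maxima, which increase to the quotient. There are no error terms, and one application of monotone convergence gives the integral Picone inequality. The theorem then follows in a few lines.

Formula \eqref{sup} is a standard instance of convex duality, familiar from optimal transport \cite{bb}; the link between Picone's inequality and the convexity of such quotients is discussed in \cite{bf}. The contribution of this note is the use of finite maxima in \eqref{sup} as test functions (Step 2 below), which to our knowledge is new. The other two steps rest on known ideas. Step 1 is an elementary case of a result of Brezis and Browder \cite{brbr}, also obtained in \cite{do}, and we include a short proof. Step 3 uses the maximum and the minimum of the two solutions as competitors. This is the classical way of comparing minimizers of convex integrals, which was adapted to the Lane--Emden equation in \cite{bpz}.

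\medskip

Section \ref{S2} contains the statements (Theorem \ref{comparison} and Corollary \ref{uniq}), the proof, and a remark on anisotropic operators. The existence theorems of \cite{do} are a separate matter and are not revisited.

\subsection{Notation}

Throughout, $1<p<\infty$ and $\Omega$ is any open subset of $\RN$. The space $\sob$ is the closure in $W^{1,p}(\Omega)$ of $C^1_c(\Omega)$, the compactly supported $C^1$ functions. Pointwise relations between measurable functions are meant almost everywhere.

The only fact about Sobolev functions that we quote is the lattice property (see \cite[Chapter 1]{hkm}): if $y,z\in\sob$, then $\max(y,z)$ and $\min(y,z)$ belong to $\sob$, and
\begin{equation}
\label{lattice}
\big(\nabla\max(y,z),\ \nabla\min(y,z)\big)=
\begin{cases}
(\nabla y,\nabla z) & \text{in }\{y>z\},\\
(\nabla z,\nabla y) & \text{in }\{y\le z\}.
\end{cases}
\end{equation}

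\section{Comparison and uniqueness}
\label{S2}

Given a Carath\'eodory function $F:\Omega\times(0,\infty)\to[0,\infty)$, consider
\begin{equation}
\label{pb}
\begin{cases}
-\Delta_p u = F(x,u) & \text{in }\Omega,\\
u> 0 & \text{in } \Omega,\\
u=0 & \text{on } \partial\Omega.
\end{cases}
\end{equation}
The notion of solution is that of \cite{do}.

\begin{defin}
\label{defweak}
A \emph{weak solution} of \eqref{pb} is a function $u\in\sob$ such that $u>0$ a.e., $F(x,u)\in L^1_{\rm loc}(\Omega)$ and
\begin{equation}
\label{weak}
\io |\nabla u|^{p-2}\nabla u\cdot \nabla \varphi=\io F(x,u)\varphi
\end{equation}
for every $\varphi\in C^1_c(\Omega)$.
\end{defin}

\begin{theorem}[Comparison Principle]
\label{comparison}
Let $G_1,G_2:\Omega\times(0,\infty)\to[0,\infty)$ be Carath\'eodory functions, at least one of which satisfies \eqref{mono}, and suppose that
\begin{equation}
\label{order}
G_1(x,s)\le G_2(x,s)\qquad\text{for a.e. $x\in\Omega$ and every $s>0$.}
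\end{equation}
For $i=1,2$, let $v_i$ be a weak solution of \eqref{pb} with $F=G_i$. Then $v_1\le v_2$ a.e. in $\Omega$.
\end{theorem}

Taking $G_1=G_2$ and exchanging the two solutions gives uniqueness.

\begin{corollary}[Uniqueness]
\label{uniq}
If $F$ satisfies \eqref{mono}, any two weak solutions of \eqref{pb} coincide.
\end{corollary}

\begin{remark}
In \cite{do} the set $\Omega$ is bounded and $p<N$; neither restriction is needed here. The word ``decreasing'' is used there in the strict sense, and this is necessary: if $\lambda_1$ is the first eigenvalue of $-\Delta_p$ in a ball, all positive first eigenfunctions solve \eqref{pb} with $F=\lambda_1s^{p-1}$. For the model \eqref{model}, condition \eqref{mono} holds when $q<p-1$ and $f+g>0$ a.e., and when $q=p-1$ and $f>0$ a.e.
\end{remark}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Theorem \ref{comparison}]
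In the first two steps $u$ is a weak solution of \eqref{pb}, with an arbitrary $F\ge0$.

\medskip

\noindent\textbf{Step 1.} \emph{For every $\varphi\in\sob$, the function $F(x,u)\varphi$ is integrable and \eqref{weak} holds.}

First let $\varphi\in C^1_c(\Omega)$. For $\delta>0$ the function $\sqrt{\varphi^2+\delta^2}-\delta$ is nonnegative, belongs to $C^1_c(\Omega)$, and has gradient bounded by $|\nabla\varphi|$. We use it in \eqref{weak} and let $\delta\to0$. H\"older's inequality and Fatou's lemma give
\begin{equation}
\label{L1}
\io F(x,u)|\varphi|\le\|\nabla u\|_{L^p(\Omega)}^{p-1}\|\nabla\varphi\|_{L^p(\Omega)}.
\end{equation}
Now let $\varphi\in\sob$, and let $\varphi_n\in C^1_c(\Omega)$ converge to $\varphi$ in $\sob$ and a.e. By \eqref{L1} the sequence $F(x,u)\varphi_n$ is Cauchy in $L^1(\Omega)$, so it converges there to its a.e. limit $F(x,u)\varphi$. Hence \eqref{weak} passes to the limit.

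\medskip

\noindent\textbf{Step 2.} \emph{For every nonnegative $w\in\sob$,}
\begin{equation}
\label{picone}
\io\frac{F(x,u)}{u^{p-1}}\,(w^p-u^p)\le\io\big(|\nabla w|^p-|\nabla u|^p\big),
\end{equation}
\emph{and both integrands belong to $L^1(\Omega)$.}

By Young's inequality, for all $a,b,t\ge0$,
\begin{equation}
\label{young}
p\,t^{p-1}a\,b^{p-1}-(p-1)\,t^p\,b^p\le a^p,\qquad\text{with equality if }a=tb.
\end{equation}
For a constant $t\ge0$ set
\[
\ell_t=p\,t^{p-1}w-(p-1)\,t^p u\in\sob.
\]
We apply \eqref{young} with $(a,b)=(w,u)$ and, after the Cauchy--Schwarz inequality, with $(a,b)=(|\nabla w|,|\nabla u|)$. This gives
\begin{equation}
\label{two}
\ell_t\le\frac{w^p}{u^{p-1}}\qquad\text{and}\qquad|\nabla u|^{p-2}\nabla u\cdot\nabla\ell_t\le|\nabla w|^p.
\end{equation}
Enumerate the nonnegative rationals as $t_1=0,t_2,t_3,\dots$ and put
\[
\psi_n=\max(\ell_{t_1},\dots,\ell_{t_n}).
\]
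Since $\ell_t(x)$ is continuous in $t$, and the first inequality in \eqref{two} is an equality at $x$ when $t=w(x)/u(x)$, the sequence $\psi_n$ increases from $\psi_1=0$ to $w^p/u^{p-1}$. By the lattice property \eqref{lattice}, $\psi_n\in\sob$ and at almost every point $\nabla\psi_n$ is one of the vectors $\nabla\ell_{t_1},\dots,\nabla\ell_{t_n}$. So Step 1 and the second inequality in \eqref{two} yield
\[
\io F(x,u)\psi_n=\io|\nabla u|^{p-2}\nabla u\cdot\nabla\psi_n\le\io|\nabla w|^p.
\]
By monotone convergence, $\io F(x,u)\,w^p/u^{p-1}\le\io|\nabla w|^p<\infty$. Step 1 with $\varphi=u$ gives $\io F(x,u)u=\io|\nabla u|^p<\infty$, and subtracting proves the claim.

\medskip

\noindent\textbf{Step 3.} \emph{Conclusion.}

Let $E=\{v_1>v_2\}$ and $c_i=G_i(x,v_i)v_i^{1-p}$. We use \eqref{picone} first with $u=v_2$, $w=\max(v_1,v_2)$, and then with $u=v_1$, $w=\min(v_1,v_2)$. By \eqref{lattice} the integrands vanish outside $E$, and we obtain
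\begin{equation}
\label{chain}
\int_E c_2\,(v_1^p-v_2^p)\le\int_E\big(|\nabla v_1|^p-|\nabla v_2|^p\big)\le\int_E c_1\,(v_1^p-v_2^p),
\end{equation}
where all three integrals are finite. On the other hand, according to whether $G_1$ or $G_2$ satisfies \eqref{mono}, assumption \eqref{order} gives
\[
c_1<G_1(x,v_2)v_2^{1-p}\le c_2\qquad\text{or}\qquad c_1\le G_2(x,v_1)v_1^{1-p}<c_2\qquad\text{in }E.
\]
Thus $(c_2-c_1)(v_1^p-v_2^p)$ is strictly positive a.e. in $E$, while by \eqref{chain} its integral over $E$ is at most zero. Therefore $E$ has measure zero.
\end{proof}

\subsection{A concluding remark}

The same proof gives the anisotropic comparison principle of \cite[Section 3]{eov}. Let $H:\RN\to[0,\infty)$ be convex, positively $1$-homogeneous and $C^1$ away from the origin. In \eqref{weak}, replace $|\nabla u|^{p-2}\nabla u$ by $A(\nabla u)$, where $A(\xi)=H(\xi)^{p-1}\nabla H(\xi)$ and $A(0)=0$. By homogeneity and convexity there is a constant $C$ such that, for all $\xi,\eta\in\RN$,
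\[
|A(\xi)|\le C|\xi|^{p-1},\qquad A(\xi)\cdot\xi=H(\xi)^p,\qquad A(\xi)\cdot\eta\le H(\xi)^{p-1}H(\eta).
\]
The first property gives Step 1, with a factor $C$ in \eqref{L1}. The other two, together with \eqref{young} for $(a,b)=(H(\nabla w),H(\nabla u))$, give $A(\nabla u)\cdot\nabla\ell_t\le H(\nabla w)^p$. Steps 2 and 3 then hold as written, with $H$ in place of the Euclidean norm. In particular, Theorem \ref{comparison} holds for the operator $-\operatorname{div}A(\nabla u)$ without any strict convexity of $H$.

\end{document}
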